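\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\WA}{\mathsf{WA}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\hj}{\hat{\jmath}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}

\title{On Forcing over Wholeness Axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the consistency of $\ZFC+\WA_n$ implies that of
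$\ZFC+\WA_n+\GCH+V=\HOD$ for $1\le n\le\infty$. This proves a conjecture of
Corazza and answers a question of Hamkins. It follows from a general theorem
on preserving the Wholeness axioms by reverse Easton forcing. We also show
that the extension can be made to satisfy exactly a prescribed level of the
Wholeness hierarchy.
\end{abstract}

\maketitle

\section{Introduction}

Kunen's theorem rules out a nontrivial elementary embedding $j\colon V\to V$
in $\ZFC$, provided that $j$ may occur in Separation and Replacement.
Corazza's Wholeness axiom $\WA$ \cite{CorLaver} asserts that there is such an
embedding. It keeps Separation for formulas that mention $j$, but gives up
Replacement for them. If $j\colon V_\lambda\to V_\lambda$ is an
$\mathrm{I}_3$-embedding, then $(V_\lambda,\in,j)$ is a model of $\ZFC+\WA$.
Hamkins \cite{Hamkins} divided the axiom into levels $\WA_n$ by allowing only
$\Sigma^j_n$-formulas in Separation, and we write $\WA_\infty$ for $\WA$.
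Jeon \cite{Jeon} showed that $\ZFC+\WA_{n+1}$ proves the consistency of
$\ZFC+\WA_n$. So each level is a large cardinal hypothesis with a strength of
its own.

For most large cardinal hypotheses, reverse Easton forcing shows that $\GCH$
and $V=\HOD$ can be added at no cost in consistency strength. For Wholeness
this has been an open problem. Corazza \cite{CorHOD} obtained a model of
$\ZFC+\WA+V=\HOD$ from an $\mathrm{I}_1$-embedding, and conjectured that the
consistency of $\ZFC+\WA$ should suffice (see the account in \cite{Hamkins}).
He later lowered the hypothesis to $\mathrm{I}_3$ \cite{CorLift}, which is
still strictly stronger than $\WA$, and he proved that set forcing preserves
$\WA$ \cite{CorInd}. Hamkins \cite{Hamkins} obtained the optimal result for
$\WA_0$. He showed that his construction can destroy $\WA_1$, and asked
whether the consistency of $\WA_n$ implies that of $\WA_n+V=\HOD$ for
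$1\le n\le\infty$.

We answer this question at every level.

\begin{theorem*}[\ref{cor:HOD}]
Let $1\le n\le\infty$. Every countable model of $\ZFC+\WA_n$ has an extension
with the same ordinals and reals that satisfies $\ZFC+\WA_n+\GCH+V=\HOD$. In
particular, the two theories are equiconsistent.
\end{theorem*}

The proof does not depend on how $V=\HOD$ is forced. The next theorem applies
to any Easton support iteration with the usual increasing directed closure,
which we call \emph{suitable} (Definition \ref{def:suitable}).

\begin{theorem*}[\ref{thm:main}]
Let $1\le n\le\infty$, and let $(M,j)$ be a countable model of $\ZFC+\WA_n$
with critical point $\kappa$. If $g$ is $M$-generic for a suitable iteration
of length $\kappa$, then $(M,j)$ extends to a model $(N,\hj)$ of $\ZFC+\WA_n$
with the same ordinals such that $V_\kappa^{M[g]}\prec N$.
\end{theorem*}

The method also controls exactly how much Separation survives. This separates
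the levels of the hierarchy without changing the ordinals or the reals.

\begin{theorem*}[\ref{cor:exact}]
Let $1\le n\le\infty$, and let $m\le n$ be finite. Every countable model of
$\ZFC+\WA_n$ has an extension with the same ordinals and reals that satisfies
$\ZFC+\GCH+V=\HOD+\WA_m$ but not $\WA_{m+1}$.
\end{theorem*}

Here is the idea of the proof. The critical sequence
$\langle\kappa_l\mid l<\omega\rangle$ is definable from $j$ and is cofinal in
the ordinals. Once $j$ is lifted, a formula can read one bit of the generic
filter near each $\kappa_l$, and the resulting real need not belong to the
extension. Under $\mathrm{I}_3$ one can take an inverse limit at
$\sup_l\kappa_l$, inside a universe of $\ZFC$ in which the whole model is a
set. A model of $\WA_n$ provides no such universe.

Instead we perform one recursion of length $\omega$ for each quantifier.
A $\Sigma^j_m$-fact about the extension is witnessed below some $\kappa_i$. We
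build a descending sequence of conditions whose $i$th term reduces the facts
witnessed below $\kappa_i$, with parameters below $\kappa_r$, to the forcing
below $\kappa_r$. It does so for all $r\le i$ at once. This sequence is
$\Sigma^j_m$-definable and is not a set. However, $\Sigma^j_m$-Separation
makes its restriction to each $\kappa_r$ a set, and this is enough to find
lower bounds level by level. Separation also collects the reduced names into
a name for a $\Sigma^j_m$-truth predicate on $V_{\kappa_r}$. The sequence of
these names is $\Sigma^j_{m+1}$-definable, which is exactly what the next
round needs.

Several ingredients come from earlier work. The lifting of $j$ in Lemmas
\ref{lem:master} and \ref{lem:lift} is the construction of \cite{Hamkins}, and
Proposition \ref{prop:destroy} extends the coding argument given there for
$m=0$. We evaluate bounded formulas with $j$ as in \cite[\S3]{Jeon}. Reducing
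a statement to an initial segment of an iteration is a standard device in
class forcing \cite{Friedman}. The new step is Proposition \ref{prop:key},
together with its iteration through the hierarchy.

\section{Preliminaries}

We work in the language $\{\in,j\}$, where $j$ is a unary function symbol.
The axioms of $\ZFC$ never mention $j$. The letters $m$ and $n$ denote natural
numbers of the metatheory, except that $n$ may be $\infty$. The letters
$i,k,l,r$ range over the natural numbers of the model at hand, which may be
nonstandard.

Models need not be well-founded. In that case $M[G]$ is the usual structure of
names modulo $G$, and we regard $M$ as a transitive submodel of it. We write
$\sigma[G]$ for the value of a name $\sigma$. Its elements are the values
$\rho[G]$ with $(\rho,p)\in\sigma$ for some $p\in G$.

\subsection{$\WA$ and definable sequences}

A formula is $\Delta^j_0$ if all its quantifiers are bounded by terms. The
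classes $\Sigma^j_m$ and $\Pi^j_m$ are built from $\Delta^j_0$ as in the Levy
hierarchy. Up to equivalence, $\Sigma^j_m$ is closed under $\land$, $\lor$ and
$\exists$ for $m\ge1$, and dually for $\Pi^j_m$. The schema of
$\Sigma^j_m$-Separation implies $\Sigma^j_m$-Induction on $\omega$. Under the
latter, $\Sigma^j_m$ is also closed under quantifiers $\forall k<i$ with
$i\in\omega$, since finitely many witnesses can be gathered into a function.
See \cite[\S2]{Jeon} for these facts.

\begin{definition}
$\WA_n$ consists of the schema stating that $j$ is elementary for formulas
without $j$, the statement that $j$ has a critical point $\kappa$, and
Separation for $\Sigma^j_n$-formulas. $\WA_\infty$ is the union of the
theories $\WA_m$.
\end{definition}

Given the other axioms, $\Delta^j_0$-Separation is equivalent to the statement
that $j\res a$ is a set for every set $a$. It implies that $\kappa$ is
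measurable. We use the following results of Corazza, which are also collected
in \cite[\S2]{Jeon}.

\begin{proposition}[{\cite[Propositions 4.4, 5.3, 8.4 and Theorem 8.8]{CorSpec}}]
$\ZFC+\WA_1$ proves the following.
\begin{enumerate}
\item For all $x$ and $i$, the sequence $\langle x,j(x),\dots,j^i(x)\rangle$
exists. In particular, $y=j^i(x)$ is a $\Sigma^j_1$-relation.
\item The ordinals $\kappa_i=j^i(\kappa)$ are increasing and unbounded, and
$j^i(V_\kappa)=V_{\kappa_i}$.
\item $V_{\kappa_i}\prec V$ for every $i$, as a schema.
\end{enumerate}
\end{proposition}

It follows that a formula $\phi(\vec x)$ without $j$ is equivalent to each of
\[
\exists i\,\exists v\,[v=j^i(V_\kappa)\land\vec x\in v\land\phi^v(\vec x)],
\qquad
\forall i\,\forall v\,[v=j^i(V_\kappa)\land\vec x\in v\to\phi^v(\vec x)].
\]
So it is both $\Sigma^j_1$ and $\Pi^j_1$ in the parameter $V_\kappa$. We use
this without further mention. For example, $\Sigma^j_1$-Induction now shows
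that every $j^i$ is elementary.

\begin{definition}
A \emph{$\Sigma^j_m$-sequence} is a total class function on $\omega$ whose
graph is $\Sigma^j_m$-definable with parameters. An \emph{operation} is a
total class function definable with parameters and without $j$.
\end{definition}

The maps $i\mapsto j^i(x)$, $i\mapsto\langle j^k(x)\mid k\le i\rangle$ and
$i\mapsto j\res V_{\kappa_i}$ are $\Sigma^j_1$-sequences. The next lemma
contains the complexity calculations that we need.

\begin{lemma}[$\ZFC+\WA_1$]\label{lem:calc}
Let $m\ge1$, let $F$ and $A$ be $\Sigma^j_m$-sequences, let $\Phi$ be an
operation, and let $\phi$ be a formula without $j$, possibly with parameters.
\begin{enumerate}
\item The map $i\mapsto\Phi(F(i),A(i))$ is a $\Sigma^j_m$-sequence.
\item If $\WA_m$ holds, there is a $\Sigma^j_m$-sequence $H$ such that
$H\res i$ is a set and $H(i)=\Phi(H\res i,F(i))$ for all $i$.
\item If $\WA_m$ holds, then
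\[
J(r)=\{(i,x)\in\omega\times V_{\kappa_r}\mid\phi(x,F(i),A(r))\}
\]
is a set for each $r$, and $J$ is a $\Sigma^j_{m+1}$-sequence.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The graph is defined by
$\exists u\,\exists v\,[F(i)=u\land A(i)=v\land\Phi(u,v)=y]$.

(2) Call a function $h$ with domain $i$ an attempt if
$\forall k<i\ \exists u\,[F(k)=u\land h(k)=\Phi(h\res k,u)]$. This is a
$\Sigma^j_m$-property. Two attempts agree on their common domain by ordinary
induction, and there are attempts of all lengths by $\Sigma^j_m$-Induction.
Let $H(i)=y$ mean that some attempt $h$ has $h(i)=y$.

(3) Since $F$ and $A$ are total, $\phi(x,F(i),A(r))$ is equivalent to each of
\[
\exists u\,\exists v\,[F(i)=u\land A(r)=v\land\phi(x,u,v)],\qquad
\forall u\,\forall v\,[F(i)=u\land A(r)=v\to\phi(x,u,v)].
\]
So it is both $\Sigma^j_m$ and $\Pi^j_m$, and $J(r)$ exists by Separation.
Moreover, $y=J(r)$ holds if and only if
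\[
\exists w\,\bigl[w=\omega\times V_{\kappa_r}\land y\subseteq w\land
\forall(i,x)\in w\,\bigl((i,x)\in y\leftrightarrow\phi(x,F(i),A(r))\bigr)\bigr].
\]
The last conjunct is $\Pi^j_m$, so the whole formula is $\Sigma^j_{m+1}$.
\end{proof}

\subsection{Reverse Easton iterations}

We regard a condition of an iteration as a partial function on the ordinals,
and read a missing coordinate as the trivial condition. Thus
$P_\gamma\subseteq P_{\gamma'}$ for $\gamma\le\gamma'$, and $\varnothing$ is
the weakest condition. As usual, the names allowed at each coordinate are
closed under mixing, up to equivalence.

\begin{definition}\label{def:suitable}
An iteration $P=\langle P_\gamma,\dot Q_\gamma\mid\gamma<\kappa\rangle$ is
\emph{suitable} if the following hold.
\begin{enumerate}
\item It takes direct limits at inaccessible stages and inverse limits at
other limit stages.
\item $P_\gamma,\dot Q_\gamma\in V_\kappa$ for all $\gamma<\kappa$.
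\item Whenever $\delta\le\gamma<\kappa$ and $\delta$ is inaccessible,
$P_\gamma$ forces that every directed subset of $\dot Q_\gamma$ of size at
most $|\delta|$ has a lower bound.
\end{enumerate}
We write $P_\kappa=\bigcup_{\gamma<\kappa}P_\gamma$ for its direct limit.
\end{definition}

Work in $\ZFC+\WA_1$, and fix a suitable iteration $P$ whose length is the
critical point $\kappa$. Put $\bbP_l=j^l(P_\kappa)$. Since $j$ is the identity
on $V_\kappa$, the first $\kappa$ stages of $j(P)$ are $P$. By applying $j^l$,
we see that the iterations $j^l(P)$ are suitable and extend one another. So
$\bbP_r$ is the $\kappa_r$th stage of $\bbP_l$ when $r<l$. We call
$p\res[\kappa_r,\kappa_l)$ the \emph{tail} of $p\in\bbP_l$. Let $\dot G_l$
name the generic filter on $\bbP_l$, and let $\dot N_l$ name $V_{\kappa_l}$ of
the extension.

The following facts are standard $\ZFC$ theorems about these set iterations,
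since each $\kappa_l$ is Mahlo. See \cite[\S\S2, 5]{Baumgartner} or
\cite[Chapter 21]{Jech}.

\begin{proposition}\label{prop:easton}
Let $r<l$.
\begin{enumerate}
\item $\bbP_r\subseteq V_{\kappa_r}$ is $\kappa_r$-c.c.\ and preserves the
inaccessibility of $\kappa_r$. Every element of $\dot N_r$ has a name in
$V_{\kappa_r}$.
\item $\bbP_l$ factors as $\bbP_r$ followed by the poset of tails. $\bbP_r$
forces that every directed set of at most $\kappa_r$ tails has a lower bound.
In particular, the tail forcing adds no new set of rank at most $\kappa_r$.
\item If $s\in\bbP_r$ and $\dot q$ is a $\bbP_r$-name for a tail, there is
$t\in\bbP_l$ such that $t\res\kappa_r=s$ and $s$ forces the tail of $t$ to be
equivalent to $\dot q$.
\end{enumerate}
\end{proposition}

It matters in (3) that $s$ is not strengthened. One mixes the possible values
of $\dot q$ coordinatewise along a maximal antichain of $\bbP_r$. The result
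is a condition, because the union of at most $\kappa_r$ supports of tails is
bounded below every inaccessible above $\kappa_r$.

\begin{lemma}[$\ZFC+\WA_1$]\label{lem:tail}
Let $r\le l$.
\begin{enumerate}
\item Suppose that $\langle p_i\mid i<\omega\rangle$ is a set and is
descending in $\bbP_l$, and that $s\in\bbP_r$ lies below every
$p_i\res\kappa_r$. Then some $t\in\bbP_l$ with $t\res\kappa_r=s$ lies below
every $p_i$.
\item Suppose that $p\in\bbP_l$ and $\tau$ is a $\bbP_l$-name. Then there are
$q\le p$ and a $\bbP_r$-name $\sigma\subseteq V_{\kappa_r}$ such that
$q\res\kappa_r=p\res\kappa_r$ and $q\Vdash\tau\cap\dot N_r=\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $r=l$, no extension is needed, and the arguments below apply with a trivial
tail.

(1) The condition $s$ forces that the tails of the $p_i$ are descending, and
hence have a lower bound. Take a name for one and apply Proposition
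\ref{prop:easton}(3).

(2) In an extension by $\bbP_r$, the tail forcing adds no subset of
$\dot N_r$. So some extension of the tail of $p$ forces $\tau\cap\dot N_r$ to
equal a particular set of that extension. By the maximal principle, take
$\bbP_r$-names $\dot q$ and $\dot x$ for such a tail and such a set. Obtain $q$
from $p\res\kappa_r$ and $\dot q$ by Proposition \ref{prop:easton}(3). Let
$\sigma$ consist of the pairs $(\rho,s)$ such that $\rho\in V_{\kappa_r}$ is a
$\bbP_r$-name and $s\Vdash_{\bbP_r}\rho\in\dot x$.
\end{proof}

\section{Guides and partial truth predicates}

In this section $(M,j)$ is a countable model of $\ZFC+\WA_1$, and $P\in M$ is
suitable. Sequences, conditions and names are understood in the sense of
$(M,j)$. Fix a well-order $W\in M$ of $V_\kappa$. Then $W_l=j^l(W)$
well-orders $V_{\kappa_l}$, and $l\mapsto W_l$ is a $\Sigma^j_1$-sequence.

A filter $G$ on $\bigcup_l\bbP_l$ is \emph{generic} if $G_l=G\cap\bbP_l$ is an
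$M$-generic filter for every $l\in\omega^M$. For such a filter put
\[
N_l=V_{\kappa_l}^{M[G_l]},\qquad N=\bigcup_lN_l=\bigcup_lM[G_l].
\]
The two unions agree because every name lies in some $V_{\kappa_l}$. By
Proposition \ref{prop:easton}, $N_r$ is a rank initial segment of $N_l$ for
$r<l$. The model $M$ is transitive in $N$ and has the same ordinals.

\subsection{Guides}

We will restrict the choice of $G$ by definable requirements of the following
kind.

\begin{definition}
A \emph{$\Sigma^j_m$-guide} is a $\Sigma^j_m$-sequence
$D=\langle D_l\mid l<\omega\rangle$ such that each $D_l$ is a nonempty
downward closed subset of $\bbP_l$, and
\[
D_r=\{t\res\kappa_r\mid t\in D_l\}\quad\text{whenever }r<l.
\]
A guide $D'$ \emph{refines} $D$ if $D'_l\subseteq D_l$ for all $l$. A generic
filter $G$ \emph{follows} $D$ if $G\cap D_l\ne\varnothing$ for all $l$.
\end{definition}

The first guide consists of Silver's master conditions.

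\begin{lemma}[$\ZFC+\WA_1$]\label{lem:master}
Put $D^*_0=\bbP_0$ and
$D^*_{l+1}=\{t\in\bbP_{l+1}\mid t\Vdash j[\dot G_l]\subseteq\dot G_{l+1}\}$,
where $j[\,\cdot\,]$ denotes the pointwise image. Then $D^*$ is a
$\Sigma^j_1$-guide.
\end{lemma}

\begin{proof}
The set $D^*_l$ is obtained by an operation from $l$, $j^l(P)$ and
$j\res V_{\kappa_l}$. So $D^*$ is a $\Sigma^j_1$-sequence. Each $D^*_l$ is
downward closed. Finite initial segments of $D^*$ are sets, so by ordinary
induction it suffices to show that
$D^*_l=\{t\res\kappa_l\mid t\in D^*_{l+1}\}$. For $l=0$ this holds because $j$
is the identity on $\bbP_0$. Let $l\ge1$.

If $j[G_l]\subseteq G_{l+1}$, then
$j[G_{l-1}]\subseteq G_{l+1}\cap\bbP_l=G_l$. The latter inclusion depends only
on $G_l$. Hence $t\in D^*_{l+1}$ implies $t\res\kappa_l\in D^*_l$.

Conversely, let $s\in D^*_l$, and let $G_l$ be generic with $s\in G_l$. For
$p\in G_l$ we have $j(p)\res\kappa_l=j(p\res\kappa_{l-1})\in G_l$. So the
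tails of the conditions $j(p)$, for $p\in G_l$, form a directed set of size at
most $\kappa_l$. This set belongs to the extension because $j\res\bbP_l$ is a
set, and so it has a lower bound. By Proposition \ref{prop:easton}(3), there
is $t\in\bbP_{l+1}$ with $t\res\kappa_l=s$ whose tail is forced to be such a
bound. Then $t\in D^*_{l+1}$.
\end{proof}

From now on, every guide is assumed to refine $D^*$.

\begin{lemma}\label{lem:lift}
If a generic filter $G$ follows $D^*$, then $j$ extends to a map
$\hj\colon N\to N$ such that $(N,\hj)\vDash\ZFC+\WA_0$. For every $l$ we have
$N_l\prec N$, $\hj(N_l)=N_{l+1}$, $\hj(G_l)=G_{l+1}$ and
$\hj\res N_l\in M[G_{l+1}]$.
\end{lemma}

\begin{proof}
Since $j[G_l]\subseteq G_{l+1}$, the rule
\[
\hj(\rho[G_l])=j(\rho)[G_{l+1}]
\]
defines an elementary embedding of $M[G_l]$ into $M[G_{l+1}]$. It extends $j$,
and sends $N_l$ to $N_{l+1}$ and $G_l$ to $G_{l+1}$. These embeddings agree
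with one another, so they define $\hj$ on $N$. The restriction $\hj\res N_l$ is
definable in $M[G_{l+1}]$ from $G_{l+1}$ and the set $j\res V_{\kappa_l}$, so
it belongs to that model.

Fix a formula $\phi$ without $j$. Let $p\in\bbP_0$, and let $\vec\rho$ be
names in $V_\kappa$. Both are fixed by $j$. So if
$p\Vdash_{\bbP_0}\phi^{\dot N_0}(\vec\rho)$, then
$p\Vdash_{\bbP_1}\phi^{\dot N_1}(\vec\rho)$, and likewise for $\lnot\phi$.
Hence $\bbP_1$ forces $\phi$ to be absolute between $\dot N_0$ and $\dot N_1$.
By applying $j^l$, we get the same statement for $\bbP_{l+1}$, $\dot N_l$ and
$\dot N_{l+1}$. Induction inside $M[G_l]$, along the set
$\langle N_k\mid k\le l\rangle$, shows that $\phi$ is absolute between $N_r$
and $N_l$ for all $r<l$.

Thus $N$ is the union of an elementary chain. It satisfies $\ZFC$, because
$\kappa$ is inaccessible in $M[G_0]$. Each $\hj\res N_l\colon N_l\to N_{l+1}$
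is elementary, so $\hj\colon N\to N$ is elementary. Its critical point is
$\kappa$, and its restriction to any set is a set. This gives $\WA_0$.
\end{proof}

\subsection{Names for truth}

Let $\theta$ be a $\Delta^j_0$-formula of the metatheory, with a fixed list of
variables that includes its free variables. Let $\code\theta\in\omega$ be its
code. We quantify the variables from the end of the list:
\[
\theta^1(\vec x)\equiv\exists y\,\theta(\vec x,y),\qquad
\theta^{m+1}(\vec x)\equiv\exists y\,\lnot\theta^m(\vec x,y).
\]
For $m\ge1$, every $\Sigma^j_m$-formula is logically equivalent to some
$\theta^m$. By a \emph{sequence of names} we mean a definable sequence whose
$i$th term is a $\bbP_i$-name.

\begin{definition}
Let $D$ be a guide, and let $\sigma$ and $\tau$ be sequences of names. We say
that $\sigma$ \emph{computes $\Sigma^j_m$-truth under $D$} if the following
holds for every generic $G$ that follows $D$. For all sufficiently large
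$r\in\omega^M$, all $\theta$, and all $\vec x\in N_r$ of the appropriate
length,
\[
(N,\hj)\vDash\theta^m(\vec x)\iff(\code\theta,\vec x)\in\sigma_r[G_r].
\]
We say that $\tau$ \emph{enumerates $\Sigma^j_m$-truth under $D$} if the same
holds with the right-hand side replaced by
\[
(\code\theta,\vec x)\in\tau_i[G_i]\text{ for some }i\ge r.
\]
\end{definition}

Both properties pass to refinements of $D$. The first one is what we are
after.

\begin{lemma}\label{lem:sep}
If some sequence computes $\Sigma^j_m$-truth under $D$, and $G$ is a generic
filter that follows $D$, then $(N,\hj)\vDash\WA_m$.
\end{lemma}

\begin{proof}
Given $a,\vec b\in N$, take a sufficiently large $r$ with $a,\vec b\in N_r$.
For $x\in a$, the formula $\theta^m(x,\vec b)$ holds if and only if
$(\code\theta,\langle x,\vec b\rangle)\in\sigma_r[G_r]$. Since
$\sigma_r[G_r]\in N$, the required subset of $a$ exists by Separation without
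$j$.
\end{proof}

Enumerations are easy to obtain, and require no further restriction on $G$.

\begin{lemma}\label{lem:enum}
\begin{enumerate}
\item Some $\Sigma^j_1$-sequence enumerates $\Sigma^j_1$-truth under $D^*$.
\item If a $\Sigma^j_{m+1}$-sequence computes $\Sigma^j_m$-truth under $D$,
then some $\Sigma^j_{m+1}$-sequence enumerates $\Sigma^j_{m+1}$-truth under
$D$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we define a set $X_i\subseteq N_i$ in $M[G_i]$, uniformly in $i$.
We then let $\tau_i$ be its canonical name, which consists of the pairs
$(\rho,p)$ such that $\rho\in V_{\kappa_i}$ is a $\bbP_i$-name and $p$ forces
$\rho\in X_i$.

(1) Put $X_i=\varnothing$ if $i=0$ or $j[G_{i-1}]\not\subseteq G_i$.
Otherwise, let $\hj_i\colon N_i\to N_i$ agree with $\hj$ on $N_{i-1}$ and take
the value $\varnothing$ elsewhere. This map belongs to $M[G_i]$. For a code $e$
of a $\Delta^j_0$-formula, let $c(e)$ be the number of occurrences of $j$ in
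it. Put $(e,\vec x)$ into $X_i$ if there are $k$ and $y$ with
\[
k+c(e)\le i,\qquad \vec x,y\in N_k,\qquad
(N_i,\in,\hj_i)\vDash e[\vec x,y].
\]
The name $\tau_i$ is obtained by an operation from $j^i(P)$,
$\langle\kappa_k\mid k\le i\rangle$ and $j\res V_{\kappa_i}$. So $\tau$ is a
$\Sigma^j_1$-sequence.

Suppose that $G$ follows $D^*$. A $\Delta^j_0$-formula with $c$ occurrences of
$j$ and parameters in $N_k$ is absolute between $(N,\hj)$ and $(N_i,\hj_i)$
whenever $k+c\le i$. This follows by induction on the formula. Indeed, a term
$j^d(v)$ with $v\in N_k$ and $d\le c$ has the same value in both structures,
and this value lies in $N_{k+d}$. A quantifier bounded by this term ranges
over elements of $N_{k+d}$, and its scope has $c-d$ occurrences of $j$. Since
every $y\in N$ lies in some $N_k$, the sequence $\tau$ enumerates
$\Sigma^j_1$-truth.

(2) Let $\sigma$ be the given sequence, and put
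\[
X_i=\{(e,\vec x)\in N_i\mid
\exists y\in N_i\ (e,\vec x^\frown y)\notin\sigma_i[G_i]\}.
\]
Then $\tau$ is a $\Sigma^j_{m+1}$-sequence by Lemma \ref{lem:calc}(1). Let $r$
be sufficiently large, and let $\vec x\in N_r$. The formula
$\theta^{m+1}(\vec x)$ holds if and only if $\theta^m(\vec x,y)$ fails for some
$i\ge r$ and $y\in N_i$. This says that $(\code\theta,\vec x)\in X_i$ for some
$i\ge r$.
\end{proof}

The main step turns an enumeration into a computation. It is the only place
where we use $\WA_m$ for $m>1$.

\begin{proposition}\label{prop:key}
Suppose that $(M,j)\vDash\WA_m$, where $m\ge1$. Let $D$ be a
$\Sigma^j_m$-guide, let $s\in D_l$, and let $\tau$ be a $\Sigma^j_m$-sequence
of names. Then there are a $\Sigma^j_{m+1}$-guide $D'$ refining $D$, with
$s\in D'_l$, and a $\Sigma^j_{m+1}$-sequence of names $\sigma$, such that
\begin{equation}\label{eq:key}
\sigma_r[G_r]=N_r\cap\bigcup_{i\ge r}\tau_i[G_i]
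\end{equation}
for every $r\ge l$ and every generic $G$ that follows $D'$. In particular, if
$\tau$ enumerates $\Sigma^j_m$-truth under $D$, then $\sigma$ computes it under
$D'$.
\end{proposition}

\begin{proof}
Work in $(M,j)$. By recursion on $i\ge l$, we choose a condition $p_i$ and
names $\langle\sigma_{i,r}\mid l\le r\le i\rangle$ such that:
\begin{enumerate}
\item[(a)] $p_i\in D_i$ and $p_i\res\kappa_l=s$;
\item[(b)] $p_i\le p_{i-1}$ if $i>l$;
\item[(c)] $\sigma_{i,r}\subseteq V_{\kappa_r}$ is a $\bbP_r$-name, and
$p_i\Vdash\tau_i\cap\dot N_r=\sigma_{i,r}$.
\end{enumerate}

Let us check that a choice is possible at stage $i$. If $i=l$, start with $s$.
If $i>l$, start with a member of $D_i$ whose restriction to $\kappa_{i-1}$ is
$p_{i-1}$. One exists because $D$ is a guide. Now apply Lemma
\ref{lem:tail}(2) to $\tau_i$ for $r=l,\dots,i$ in turn. This is a finite
construction in $\ZFC$. It does not change the restriction to $\kappa_l$, and
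it stays in $D_i$ because $D_i$ is downward closed.

All these objects lie in $V_{\kappa_{i+1}}$, so we may take the
$W_{i+1}$-least choice. That choice is given by an operation applied to the
earlier choices, $D_i$, $\tau_i$, $W_{i+1}$, $j^i(P)$ and
$\langle\kappa_k\mid k\le i\rangle$. By Lemma \ref{lem:calc}(2), the choices
form a $\Sigma^j_m$-sequence, where we use dummy values for $i<l$.

By Lemma \ref{lem:calc}(3), the following are sets for each $r$, and they form
$\Sigma^j_{m+1}$-sequences in $r$:
\[
B_r=\{(i,p_i\res\kappa_r)\mid i\ge l\},\qquad
C_r=\{(i,x)\mid l\le r\le i\land x\in\sigma_{i,r}\}.
\]
Here we use that both are subsets of $\omega\times V_{\kappa_r}$, although the
ranks of the $p_i$ may be unbounded. Define
\[
D'_r=\{t\in\bbP_r\mid t\le p_i\res\kappa_r\text{ for all }i\ge l\},\qquad
\sigma_r=\{x\mid\exists i\ (i,x)\in C_r\}.
\]
These are $\Sigma^j_{m+1}$-sequences by Lemma \ref{lem:calc}(1).

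We claim that $D'$ is a guide. Each $D'_r$ is downward closed, and
$s\in D'_l$ by (a). Let $r<k$. Clearly the restriction to $\kappa_r$ of a
member of $D'_k$ belongs to $D'_r$. Conversely, let $t\in D'_r$. The set $B_k$
is a descending $\omega$-sequence in $\bbP_k$, and $t$ lies below the
restrictions of its terms. By Lemma \ref{lem:tail}(1), $t$ is the restriction
of a member of $D'_k$. Since $s\in D'_l$, it follows that every $D'_r$ is
nonempty. Finally, $D'$ refines $D$. Indeed, for $i\ge r,l$, every member of
$D'_r$ lies below $p_i\res\kappa_r\in D_r$.

Now let $G$ be a generic filter that follows $D'$. For $i\ge l$, every member
of $D'_i$ lies below $p_i$, so $p_i\in G$. By (c), we have
$\sigma_{i,r}[G_r]=N_r\cap\tau_i[G_i]$ for $l\le r\le i$. The name $\sigma_r$
is the union of the names $\sigma_{i,r}$ for $i\ge r$, so its value is the
union of their values. This proves \eqref{eq:key}.
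\end{proof}

\section{Preserving Wholeness}

We now combine the guides of the previous section, and apply the result to
particular iterations.

\subsection{A proof of the preservation theorem}

Keep $(M,j)$ and $P$ as above, and fix an $M$-generic filter
$g\subseteq\bbP_0$. The next lemma lets us meet requirements while staying in a
guide and respecting $g$.

\begin{lemma}\label{lem:meet}
Let $D$ be a guide, and let $s\in D_l$ satisfy $s\res\kappa\in g$. Let
$k\ge l$, and let $E\in M$ be a subset of $\bbP_k$. Suppose that every
$s'\le s$ in $\bbP_l$ has an extension in $E\cap D_k$. Then there is
$t\in E\cap D_k$ with $t\le s$ and $t\res\kappa\in g$. The supposition holds
whenever $E$ is dense in $\bbP_k$.
\end{lemma}

\begin{proof}
Given $q\le s\res\kappa$ in $\bbP_0$, let $s'$ be $q$ followed by the tail of
$s$. An extension $t$ of $s'$ satisfies $t\res\kappa\le q$. So the set
$\{t\res\kappa\mid t\in E\cap D_k,\ t\le s\}$, which belongs to $M$, is dense
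below $s\res\kappa$. It therefore meets $g$. For the last assertion, any
$s'\le s$ belongs to $D_l$. Hence it has an extension in $D_k$, which can be
extended further into $E$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $1\le n\le\infty$, and let $(M,j)$ be a countable model of $\ZFC+\WA_n$
with critical point $\kappa$. Let $P\in M$ be a suitable iteration of length
$\kappa$, and let $g\subseteq P_\kappa$ be $M$-generic. Then there is a
countable model $(N,\hj)$ of $\ZFC+\WA_n$ such that:
\begin{enumerate}
\item $M$ is a transitive submodel of $N$ with the same ordinals, and $\hj$
extends $j$;
\item $V_\kappa^N=V_\kappa^{M[g]}\prec N$.
\end{enumerate}
If $M$ is transitive, then so is $N$.
\end{theorem}

\begin{proof}
The construction takes place outside $M$. Let
$\langle(r_m,E_m)\mid m\ge1\rangle$ list the pairs $(r,E)\in M$ such that $E$
is a dense subset of $\bbP_r$. We choose guides $D^m$, numbers
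$l_m\in\omega^M$, and conditions $s_m\in D^m_{l_m}$ with $s_m\res\kappa\in g$.
For finite $m\le n$, the guide $D^m$ will be $\Sigma^j_m$, and some
$\Sigma^j_m$-sequence will enumerate $\Sigma^j_m$-truth under it.

Start with $D^1=D^*$, $l_1=0$ and $s_1=\varnothing$. This is legitimate by
Lemmas \ref{lem:master} and \ref{lem:enum}(1).

Suppose that stage $m$ has been reached. If $m\le n$, apply Proposition
\ref{prop:key} to $D^m$, $s_m$ and the enumeration of $\Sigma^j_m$-truth. We
get a $\Sigma^j_{m+1}$-guide $D^{m+1}$ refining $D^m$, with
$s_m\in D^{m+1}_{l_m}$, under which a $\Sigma^j_{m+1}$-sequence computes
$\Sigma^j_m$-truth. Lemma \ref{lem:enum}(2) supplies the enumeration needed at
the next stage. If $m>n$, put $D^{m+1}=D^m$.

In either case, put $l_{m+1}=\max(l_m,r_m)$. The conditions of
$\bbP_{l_{m+1}}$ whose restriction to $\kappa_{r_m}$ lies below a member of
$E_m$ form a dense set. By Lemma \ref{lem:meet}, this set contains some
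$s_{m+1}\le s_m$ with $s_{m+1}\in D^{m+1}_{l_{m+1}}$ and
$s_{m+1}\res\kappa\in g$.

Let $G$ consist of the conditions lying above some $s_m$. Then $G_l$ is the
filter generated by the conditions $s_m\res\kappa_l$, and it meets every dense
subset of $\bbP_l$ in $M$. So $G$ is generic. Both $G_0$ and $g$ are generic
and $G_0\subseteq g$, so $G_0=g$.

The numbers $l_m$ are cofinal in $\omega^M$. Given $m$ and $l$, choose
$m'\ge m$ with $l_{m'}\ge l$. Then $s_{m'}\res\kappa_l$ belongs to $G$ and to
$D^{m'}_l\subseteq D^m_l$. Hence $G$ follows every $D^m$. Lemma \ref{lem:lift}
gives $(N,\hj)\vDash\ZFC+\WA_0$ with (1) and (2). For each finite $m$ with
$1\le m\le n$, Lemma \ref{lem:sep} applied to $D^{m+1}$ gives $\WA_m$.
\end{proof}

Thus a sentence without $j$ is consistent with $\ZFC+\WA_n$ as soon as, in
some model of $\ZFC+\WA_n$, a condition of a suitable iteration forces it to
hold in $V_\kappa$.

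\subsection{Wholeness, $\GCH$ and $V=\HOD$}

We use two known iterations. The first is the standard one for $\GCH$, also
used in \cite{Hamkins}. It has Easton support. At each stage $\gamma$ that is
an infinite cardinal of the extension so far, it forces with
$\Add(\gamma^+,1)$. Carried out up to $\kappa$, it is suitable and forces
$\GCH$ in $V_\kappa$.

The second is due to Brooke-Taylor. For an infinite cardinal $\gamma$, let
$K_\gamma$ consist of the pairs $(X,\alpha)$ such that $\alpha<\gamma^+$ and
$X$ is a nonempty set of at most $\gamma$ functions from $\gamma^+$ to $2$.
Put $(Y,\beta)\le(X,\alpha)$ if $Y\supseteq X$, $\beta\ge\alpha$, and every
member of $Y$ agrees below $\alpha$ with a member of $X$. Under $\GCH$, the
poset $K_\gamma$ forces $\diamondsuit^*_{\gamma^+}$, while
$\Add(\gamma^+,\gamma^{++})$ forces its failure. The lottery sum of two posets
is their disjoint union with a new weakest condition.

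\begin{proposition}[{\cite[\S\S2--3]{BT}}]\label{prop:BT}
Assume $\ZFC+\GCH$. Let $S$ be the Easton support class iteration that forces
with the lottery sum of $K_\gamma$ and $\Add(\gamma^+,\gamma^{++})$ at stage
$\gamma^+$, for each infinite cardinal $\gamma$, and is trivial at other
stages. Then $S$ preserves $\ZFC$, cardinals and $\GCH$, and forces $V=\HOD$.
\end{proposition}

\begin{lemma}\label{lem:BT}
Under $\GCH$, the first $\kappa$ stages of $S$ form a suitable iteration.
\end{lemma}

\begin{proof}
Only directed closure needs checking. Let $\mathcal F\subseteq K_\gamma$ be
directed and nonempty, of size at most $\gamma$. Let $Y$ be the union of its
first coordinates, and let $\beta$ be the supremum of its second coordinates.
Then $(Y,\beta)\in K_\gamma$. If $f\in Y$ and $(X,\alpha)\in\mathcal F$,
directedness gives $(X',\alpha')\le(X,\alpha)$ in $\mathcal F$ with $f\in X'$.
So $f$ agrees below $\alpha$ with a member of $X$. Hence $(Y,\beta)$ is a lower
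bound of $\mathcal F$.

The poset $\Add(\gamma^+,\gamma^{++})$ has the same closure. So does the
lottery sum, because a directed set meets at most one summand. Finally, if
$\delta\le\gamma^+$ is inaccessible, then $\delta\le\gamma$.
\end{proof}

\begin{corollary}\label{cor:HOD}
Let $1\le n\le\infty$. Every countable model of $\ZFC+\WA_n$ has an extension
with the same ordinals and reals that satisfies $\ZFC+\WA_n+\GCH+V=\HOD$. In
particular, $\ZFC+\WA_n$ is equiconsistent with $\ZFC+\WA_n+\GCH+V=\HOD$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} to the iteration for $\GCH$. Since
$V_\kappa^N\prec N$, the result is a countable model of $\ZFC+\WA_n+\GCH$.
Apply the theorem to this model, now with the first $\kappa$ stages of $S$. By
Proposition \ref{prop:BT}, applied to $V_\kappa$, this iteration forces
$V_\kappa$ to satisfy $\GCH+V=\HOD$. So the second extension satisfies both.
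Neither iteration adds a real, since both are countably closed.
\end{proof}

The case $n=\infty$ is Corazza's conjecture. Together with the result of
\cite{Hamkins} for $n=0$, the corollary covers the whole hierarchy.

\subsection{Separating Wholeness by forcing}

A $\Sigma^j_{m+1}$-guide was enough to secure $\WA_m$. We now show that such a
guide never secures $\WA_{m+1}$, so the complexity bound in Proposition
\ref{prop:key} cannot be improved.

Call $P$ \emph{cofinally atomless} if, for every $\delta<\kappa$, $P_\delta$
forces that each condition of the tail forcing from $\delta$ to $\kappa$ has
two incompatible extensions. Both iterations above have this property, since a
condition has bounded support and can be split at a later stage.

\begin{proposition}\label{prop:destroy}
Let $(M,j)$ be a countable model of $\ZFC+\WA_1$, let $P$ be suitable and
cofinally atomless, and let $g\subseteq P_\kappa$ be $M$-generic. Let $m\ge0$,
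and let $D$ be a $\Sigma^j_{m+1}$-guide. Then there is a generic $G$ that
follows $D$, with $G_0=g$, such that some subset of $\omega^M$ is
$\Sigma^j_{m+1}$-definable over $(N,\hj)$ but is not a set of $N$.
\end{proposition}

\begin{proof}
First work in $M$, and fix $l$. We find $A^0_l,A^1_l\subseteq D_{l+1}$ such
that:
\begin{enumerate}
\item[(a)] every member of $A^0_l$ is incompatible with every member of
$A^1_l$;
\item[(b)] for $e=0,1$, every $s\in D_l$ is compatible in $\bbP_{l+1}$ with a
member of $A^e_l$.
\end{enumerate}
Call $(t^0,t^1)$ a splitting pair with stem $s$ if $t^0,t^1\in D_{l+1}$ are
incompatible and both restrict to $s$ at $\kappa_l$. Every $s\in D_l$ is the
stem of a splitting pair. To see this, extend $s$ to a member of $D_{l+1}$
with restriction $s$. Its tail is forced to have two incompatible extensions,
by the elementarity of $j^{l+1}$. Now apply Proposition \ref{prop:easton}(3).

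Take a maximal set of splitting pairs with pairwise incompatible stems, and
let $A^e_l$ be the set of their $e$th components. Then (a) is clear. By
maximality, each $s\in D_l$ is compatible with one of the stems, and this
gives (b). We take the $W_{l+2}$-least pair $(A^0_l,A^1_l)$ of subsets of
$D_{l+1}$ satisfying (a) and (b). By Lemma \ref{lem:calc}(1),
$l\mapsto A^0_l$ is a $\Sigma^j_{m+1}$-sequence.

Now construct $G$ as in the proof of Theorem \ref{thm:main}, keeping the guide
$D$ fixed. Add one task for each of the countably many $v\subseteq\omega$ in
$M[g]$. When this task is treated, let $s\in D_l$ be the current condition.
Put $e=1$ if $l\in v$, and $e=0$ otherwise. By (b) and Lemma \ref{lem:meet},
we can extend $s$ to a condition $t\in D_{l+1}$ that lies below a member of
$A^e_l$ and has $t\res\kappa\in g$. By (a), the set
\[
u=\{l\in\omega^M\mid G_{l+1}\cap A^0_l\ne\varnothing\}
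\]
then differs from $v$ at $l$. Every subset of $\omega$ in $N$ belongs to
$N_0\subseteq M[g]$. Hence $u$ is not a set of $N$.

It remains to define $u$ over $(N,\hj)$. The sequences
$\langle G_k\mid k\le l\rangle$ and $\langle V^M_{\kappa_k}\mid k\le l\rangle$
belong to $N$, and $\hj$ sends each term to the next. So the relations
\[
H=G_l\iff H=\hj^{\,l}(g),\qquad
x\in M\iff\exists l\ x\in\hj^{\,l}(V_\kappa^M)
\]
are $\Sigma^j_1$ over $(N,\hj)$, with parameters $g$ and $V_\kappa^M$. Bounded
formulas are absolute between $(M,j)$ and $(N,\hj)$. Relativize a
$\Sigma^j_{m+1}$-formula to $M$ by writing its unbounded quantifiers as
$\exists x\,(x\in M\land\cdots)$ and $\forall x\,(x\in M\to\cdots)$. The
result is again $\Sigma^j_{m+1}$, since the quantifier in $x\in M$ merges with
the one on $x$. Thus $A=A^0_l$ is a $\Sigma^j_{m+1}$-relation over $(N,\hj)$,
and so is
\[
l\in u\iff\exists A\,\exists H\,
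[A=A^0_l\land H=G_{l+1}\land A\cap H\ne\varnothing].\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:exact}
Under the hypotheses of Theorem \ref{thm:main}, suppose also that $P$ is
cofinally atomless. For every finite $m\le n$, there is a model $(N,\hj)$ with
properties (1) and (2) of that theorem which satisfies $\ZFC+\WA_m$ but not
$\WA_{m+1}$.
\end{theorem}

\begin{proof}
Start with $D^*$ and Lemma \ref{lem:enum}(1). Apply Proposition \ref{prop:key}
and Lemma \ref{lem:enum}(2) alternately, $m$ times, always with $l=0$ and
$s=\varnothing$. This gives a $\Sigma^j_{m+1}$-guide $D$ with
$\varnothing\in D_0$. Every generic filter that follows $D$ yields a model of
$\WA_m$, by Lemma \ref{lem:sep}, or by Lemma \ref{lem:lift} if $m=0$. Take the
filter given by Proposition \ref{prop:destroy}.
\end{proof}

For a fixed $g$, the models obtained for the various $m$ have the same
ordinals, the same $V_\kappa$, and the same theory in the language $\{\in\}$.

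\begin{corollary}\label{cor:exact}
Let $1\le n\le\infty$, and let $m\le n$ be finite. Every countable model of
$\ZFC+\WA_n$ has an extension with the same ordinals and reals that satisfies
$\ZFC+\GCH+V=\HOD+\WA_m$ but not $\WA_{m+1}$. The extension is transitive if
the given model is.
\end{corollary}

\begin{proof}
Use Theorem \ref{thm:exact} in place of Theorem \ref{thm:main} in the second
step of the proof of Corollary \ref{cor:HOD}.
\end{proof}

Our argument uses the axiom of choice in the ground model, most visibly when
the well-orders $W_l$ select the conditions in Proposition \ref{prop:key}. It
does not decide whether $\ZF+\WA_n$ is equiconsistent with $\ZFC+\WA_n$ for
$n\ge1$.

\end{document}
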